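\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The bipyramid bound for spanning tree entropy]
{The optimal constant in the bipyramid bound for spanning tree entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bipyramid volume of a planar lattice is a sum of volumes of regular ideal
hyperbolic bipyramids, one for each vertex and face of a fundamental domain.
Champanerkar, Kofman and Lal\'in conjectured that it is at most $2\pi$ times the
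spanning tree entropy. One numerical counterexample has since been found, which
misses by about one part in a thousand. We prove that the correct constant is
$4\pi$: with this constant the inequality holds for every lattice, and no smaller
constant will do.

The proof rests on a sharp lower bound for the number of spanning trees of a
plane graph in terms of its vertex and face degrees. We also give two
constructions which turn essentially any lattice into infinitely many
counterexamples to the original conjecture.
\end{abstract}

\maketitle

\section{Introduction}
The number of spanning trees in a large piece of a planar lattice grows
exponentially with its area. The growth rate, or spanning tree entropy, was
computed for the regular lattices in the 1970's; see Wu~\cite{wu}. Burton and
Pemantle~\cite{bp} expressed it for periodic graphs as an integral over a torus,
and the general theory is due to Lyons~\cite{lyons}.

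For the square, triangular and hexagonal lattices, $2\pi$ times the entropy is a
hyperbolic volume. It can be read off from the degrees alone, by attaching a
regular ideal bipyramid over an $n$-gon to each vertex and each face of degree
$n$. The same sum makes sense for any planar graph, and is called the bipyramid
volume. Adams~\cite{adams} showed that it bounds from above the hyperbolic volume
of the associated alternating link.

Champanerkar, Kofman and Lal\'in~\cite[Conjecture 1]{ckl} conjectured that the
bipyramid volume of every lattice is at most $2\pi$ times its entropy. Their aim
was the Vol-Det Conjecture of~\cite{ckp}, since each lattice satisfying the strict
inequality provides infinitely many links for which that conjecture holds. The
inequality was proved for six lattices in~\cite{ckl}, for four more by
Gan~\cite{gan}, and for several infinite families by Champanerkar and
Kofman~\cite{ck}.

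However, the paper~\cite{ck} also found, numerically, one lattice for which the
inequality fails by about $0.1\%$. Its authors knew of no second counterexample,
and asked which other lattices violate the inequality. This leaves the true form
of the bipyramid bound undecided. The examples suggest that a constant barely
larger than $2\pi$ might repair it, but we are not aware of an earlier proof that
any constant does.

This paper determines the constant. Theorem~\ref{thm:bound} shows that the
bipyramid volume is always less than $4\pi$ times the entropy.
Theorem~\ref{thm:sharp} shows that $4\pi$ is optimal, and that it can be
approached from any lattice by adding parallel edges. The main step is
Theorem~\ref{thm:finite}, an inequality for finite plane graphs which is proved in
Section~\ref{sec:finite}. It also gives the Vol-Det inequality up to a factor of
two (Corollary~\ref{cor:volume}).

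Section~\ref{sec:cones} shows that forbidding parallel edges and vertices of
degree two does not rescue the constant $2\pi$. For every lattice other than the
square one, all sufficiently high iterated medial graphs are counterexamples
(Corollary~\ref{cor:medial}), and Theorem~\ref{thm:example} verifies by hand a
counterexample with twelve vertices per fundamental domain. We do not classify
all counterexamples.

\section{Definitions and earlier examples}\label{sec:defs}
Graphs may have multiple edges. The degree of a face is the length of its
boundary walk, and a \emph{bigon} is a vertex or face of degree two. The number of
spanning trees of a finite graph $H$ is $\tau(H)$.

A \emph{lattice} is a connected graph $X$, embedded in the plane with bounded
faces, which is invariant under a group $\Lambda\cong\Z^2$ of translations and has
finite quotient $X/\Lambda$. We always assume that $X$ has no loops and no bridges.
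This says that the alternating link diagram with Tait graph $X$ is reduced, and it
holds for all the lattices considered in~\cite{ck}.

Under Fourier transform, the Laplacian of $X$ becomes a matrix $\Delta(z,w)$
indexed by the vertices of $X/\Lambda$, where $|z|=|w|=1$. Put
$P_X(z,w)=\det\Delta(z,w)$. The \emph{entropy} of $X$, per fundamental domain, is
the Mahler measure
\begin{equation}
 h(X)=\frac{1}{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
      \log P_X(e^{i\theta_1},e^{i\theta_2})\,d\theta_1\,d\theta_2 .
\end{equation}

We use two standard facts. First, if finite connected graphs $H_n$ of bounded
average degree converge to $X$ in the local weak sense, then
\begin{equation}\label{eq:limit}
 \frac{\log\tau(H_n)}{|V(H_n)|}\longrightarrow\frac{h(X)}{|V(X/\Lambda)|};
\end{equation}
see~\cite{bp} and~\cite[Theorem 3.2]{lyons}. In particular, dual lattices have the
same entropy per fundamental domain. Second, Forman's formula~\cite{forman,kenyon}
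states that
\begin{equation}\label{eq:forman}
 P_X(z,w)=\sum_{F}\ \prod_{\gamma\subset F}
   \bigl(2-z^{j(\gamma)}w^{k(\gamma)}-z^{-j(\gamma)}w^{-k(\gamma)}\bigr).
\end{equation}
Here $F$ runs over the spanning subgraphs of $X/\Lambda$ with exactly one cycle in
each component, $\gamma$ runs over these cycles, and $(j(\gamma),k(\gamma))$ is the
homology class of $\gamma$ in the torus. Every term is nonnegative.

The regular ideal bipyramid over an $n$-gon has volume $2\pi\beta(n)$, where
\begin{equation}
 \beta(n)=-\int_0^1\log\Bigl(2\sin\frac{\pi t}{n}\Bigr)\,dt
\end{equation}
(see~\cite{adams,ck}). Thus $\beta(2)=0$ and $\beta(4)=2G/\pi=0.5831218\ldots$,
where $G$ is Catalan's constant.

\begin{Def}
For a lattice $X$, let $\beta(X)=\sum_x\beta(\deg x)$, where $x$ runs over
representatives of the $\Lambda$-orbits of vertices and faces of $X$. The
\emph{bipyramid volume} of $X$ is $2\pi\beta(X)$.
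\end{Def}

In this notation, the conjecture of~\cite{ckl} is that $\beta(X)\le h(X)$. The
ratio $\beta(X)/h(X)$ does not depend on the choice of $\Lambda$. The upper
estimate in the next lemma is due to Adams~\cite{adams}.

\begin{Lemma}\label{lem:beta}
For $n\ge2$,
\[ \log\frac{en}{2\pi}\le\beta(n)\le\log\frac n2, \]
and the second inequality is strict for $n\ge3$.
\end{Lemma}
\begin{proof}
For $0<t\le1$, the quantity $n\sin(\pi t/n)$ is strictly increasing in $n\ge2$, so
it lies between $2\sin(\pi t/2)$ and $\pi t$. Take logarithms, integrate over $t$,
and use $\beta(2)=0$.
\end{proof}

\begin{Example}\label{ex:regular}
Equality $\beta(X)=h(X)$ holds for the three regular lattices~\cite{ckl,ck}. The
square lattice has entropy $2\beta(4)=4G/\pi$, and the triangular and hexagonal
lattices have entropy $\beta(6)+2\beta(3)$.
\end{Example}

\begin{Example}
The counterexample of~\cite{ck} is the Archimedean lattice $3^3\cdot4^2$, in which
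rows of squares alternate with rows of triangles. The numerical values given there
are $2\pi h=17.67995$ and $2\pi\beta=17.69718$.
\end{Example}

\section{A lower bound for the number of spanning trees}\label{sec:finite}
Call a finite connected graph $H$ in the sphere \emph{reduced} if it has at least
one edge, no loops and no bridges. All of its vertices and faces then have degree
at least two. Define
\[ W(H)=\prod_x\sqrt{\frac{\deg x}{2}}, \]
where $x$ runs over the vertices and faces of $H$.

\begin{Thm}\label{thm:finite}
Every reduced graph $H$ satisfies $\tau(H)\ge2W(H)$.
\end{Thm}

Equality holds for the \emph{bond} consisting of two vertices joined by $n\ge2$
edges, where $\tau=n$ and $W=n/2$, and hence also for its dual, the $n$-cycle.

The proof is by deletion and contraction. Stoimenow~\cite{stoimenow} used an
induction of this kind to bound $\tau$ in terms of the twist number, and lower
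bounds in terms of vertex degrees alone, for simple graphs, were given by
Kostochka~\cite{kostochka}. For the rest of this section, fix $H$ and assume the
theorem for all reduced graphs with fewer edges. The dual $H^*$ is reduced and has
the same $\tau$ and $W$, so we may exchange $H$ and $H^*$ at any time.

\subsection{Cut vertices}
Suppose that $v$ is a cut vertex of $H$. There is then a simple closed curve which
meets $H$ only at $v$ and has edges on both sides. It divides $H$ into two reduced
graphs $H_1$ and $H_2$, and $\tau(H)=\tau(H_1)\tau(H_2)$.

The degree of $v$ is the sum of its degrees in $H_1$ and $H_2$. Likewise, the degree
of the face traversed by the curve is the sum of the degrees of one face of $H_1$
and one face of $H_2$. No other degree changes. For $a_1,a_2\ge2$ we have
$(a_1+a_2)/2\le2(a_1/2)(a_2/2)$. Applying this to the vertex and to the face gives
$W(H)\le2W(H_1)W(H_2)$, and so
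\[ \tau(H)\ge4W(H_1)W(H_2)\ge2W(H). \]

We may therefore assume that neither $H$ nor $H^*$ has a cut vertex, and that
neither is a bond. Both are then $2$-connected with at least three vertices, and
every face is bounded by a cycle.

\subsection{Contracting an edge}
Let $e$ be an edge with endpoints $u$ and $v$, of degrees $a$ and $b$. The
contraction $H/e$ has loops when $e$ has parallel edges, so the induction
hypothesis has to be applied to its pieces.

Let $k\ge1$ be the number of edges joining $u$ to $v$. Their complement in the
sphere has $k$ components, which we call \emph{lunes}. A lune containing no edge is
a face of degree two. Number the other lunes $1,\dots,m$. Since $H$ is not a bond,
$m\ge1$.

Inside the $i$th lune there is one face along each of its two sides. These faces
are distinct, because faces are bounded by cycles. Their degrees $c_i$ and $d_i$
are at least three, because no edge inside the lune joins $u$ to $v$. Collapsing
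the boundary of the lune to a point produces a reduced graph $K_i$ in a sphere. Let
$2s_i$ be the degree of the new vertex of $K_i$, and put $S=s_1+\dots+s_m$. Then
\begin{equation}\label{eq:S}
 s_i\ge1,\qquad a+b=2k+2S,\qquad S\le m\prod_{i=1}^m s_i .
\end{equation}

\begin{Lemma}\label{lem:contract}
With this notation,
\[
 \left(\frac{\tau(H/e)}{2W(H)}\right)^2\ \ge\
 \frac1{ab}\prod_{i=1}^m 4s_i\Bigl(1-\frac1{c_i}\Bigr)\Bigl(1-\frac1{d_i}\Bigr).
\]
\end{Lemma}
\begin{proof}
Apart from loops, $H/e$ consists of the graphs $K_i$ joined at one vertex. By
induction, $\tau(H/e)=\prod_i\tau(K_i)\ge\prod_i2W(K_i)$.

In passing from $H$ to the $K_i$, the vertices $u$ and $v$ are replaced by vertices
of degrees $2s_i$. The faces of degrees $c_i$ and $d_i$ each lose one edge. The
empty lunes, which contribute a factor $1$ to $W(H)$, disappear. All other degrees
are unchanged, so
\[
 \prod_{i=1}^m W(K_i)^2=W(H)^2\,\frac4{ab}
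 \prod_{i=1}^m s_i\Bigl(1-\frac1{c_i}\Bigr)\Bigl(1-\frac1{d_i}\Bigr).
\]
The lemma follows.
\end{proof}

It remains to choose $e$ so that $\tau(H)=\tau(H-e)+\tau(H/e)$ closes the
induction.

\subsection{Graphs with a bigon}
Suppose that $H$ has a bigon. By duality we may take it to be a face. Let $e$ be one
of its edges, with $a\le b$. Since $e$ has a parallel edge, $H-e$ is still
$2$-connected, hence reduced. Deleting $e$ removes the bigon and lowers $a$ and $b$
by one, so by induction
\[ \frac{\tau(H-e)}{2W(H)}\ge\frac{\sqrt{(a-1)(b-1)}}{\sqrt{ab}}. \]
The product in Lemma~\ref{lem:contract} is at least $(16/9)^m\prod_i s_i$. This is
at least $S$, by~\eqref{eq:S} and the inequality $(16/9)^m\ge m$. Hence
\begin{equation}\label{eq:bigon}
 \frac{\tau(H)}{2W(H)}\ge\frac{\sqrt{(a-1)(b-1)}+\sqrt S}{\sqrt{ab}} .
\end{equation}

Since $v$ is not a cut vertex, $u$ has a neighbor other than $v$. Thus $a\ge k+1$,
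and~\eqref{eq:S} gives $b-a\le2S-2$. Therefore
\begin{align*}
 \Bigl(\sqrt{ab}-\sqrt{(a-1)(b-1)}\Bigr)^2
 &=1+\frac{(b-a)^2}{\bigl(\sqrt{a(b-1)}+\sqrt{b(a-1)}\bigr)^2}\\
 &\le1+\frac{(b-a)^2}{4b(a-1)}\ \le\ 1+\frac{b-a}{4}\ \le\ S .
\end{align*}
The right side of~\eqref{eq:bigon} is thus at least $1$, as required.

\subsection{Graphs without bigons}
Now suppose that all vertices and faces have degree at least three. We choose $e$
by Lebesgue's method of Euler contributions~\cite{lebesgue}. For an edge whose
endpoints have degrees $a,b$ and whose adjacent faces have degrees $c,d$, put
\[ \sigma=\frac1a+\frac1b,\qquad \rho=\frac1c+\frac1d . \]
The sum of $\sigma+\rho$ over all edges is the number of vertices plus the number
of faces, which exceeds the number of edges. So there is an edge $e$ with
\begin{equation}\label{eq:triangle}
 \sigma+\rho\ge1,\qquad \sigma\le\tfrac23,\qquad \rho\le\tfrac23 .
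\end{equation}

The edge $e$ cannot lie in both a cycle of two edges and a cut of two edges.
Indeed, a cycle meets a cut in an even number of edges, so the two would coincide,
and then $u$ or $v$ would be a cut vertex. Duality exchanges cycles with minimal
cuts and preserves~\eqref{eq:triangle}. We may therefore assume that $e$ lies in no
cut of two edges, so that $H-e$ is reduced.

Define
\[ \Phi(\sigma,\rho)=\sqrt{\Bigl(\frac89-\frac{2\sigma}3\Bigr)\,\rho\,(2-\rho)} . \]
From $(\frac13-\frac1a)(\frac13-\frac1b)\ge0$ and $\frac4{cd}\le\rho^2$ we get
\begin{equation}\label{eq:elementary}
 \Bigl(1-\frac1a\Bigr)\Bigl(1-\frac1b\Bigr)\,\frac{2(c+d-2)}{cd}
 \ \ge\ \Phi(\sigma,\rho)^2 .
\end{equation}
Deleting $e$ merges its two faces into one of degree $c+d-2$, so the left side
of~\eqref{eq:elementary} is $W(H-e)^2/W(H)^2$. By induction,
\begin{equation}\label{eq:del}
 \tau(H-e)\ge2W(H)\,\Phi(\sigma,\rho).
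\end{equation}

For the contraction, note that $m=k$ because there are no bigons. Two of the $2k$
numbers $c_i,d_i$ are $c$ and $d$, and the others are at least three. Also,
\eqref{eq:S} gives
\[ 2(a+b-2)=4(S+k-1)\le4(2k-1)\prod_i s_i . \]
Lemma~\ref{lem:contract} now yields
\begin{align*}
 \left(\frac{\tau(H/e)}{2W(H)}\right)^2
 &\ge\Bigl(\frac{16}9\Bigr)^{k-1}\Bigl(1-\frac1c\Bigr)\Bigl(1-\frac1d\Bigr)
     \frac{4\prod_i s_i}{ab}\\
 &\ge\frac{(16/9)^{k-1}}{2k-1}\Bigl(1-\frac1c\Bigr)\Bigl(1-\frac1d\Bigr)
     \frac{2(a+b-2)}{ab}.
\end{align*}
The first factor is smallest at $k=2$, where it equals $16/27>9/16$. Using
\eqref{eq:elementary} with the pairs $(a,b)$ and $(c,d)$ exchanged, we obtain
\begin{equation}\label{eq:con}
 \tau(H/e)\ge2W(H)\cdot\tfrac34\,\Phi(\rho,\sigma).
\end{equation}

By~\eqref{eq:del} and~\eqref{eq:con}, it suffices to show that
$\Phi(\sigma,\rho)+\frac34\Phi(\rho,\sigma)\ge1$ on the
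triangle~\eqref{eq:triangle}. The function $\Phi$ is concave there, being the
geometric mean of two positive concave functions. So it is enough to check the
corners $(\frac23,\frac13)$, $(\frac13,\frac23)$ and $(\frac23,\frac23)$, where
the values are
\[
 \frac{\sqrt{20}+\frac34\sqrt{48}}9>1.07,\qquad
 \frac{\sqrt{48}+\frac34\sqrt{20}}9>1.14,\qquad
 \frac{\frac74\sqrt{32}}9>1.09 .
\]
This finishes the induction, and Theorem~\ref{thm:finite} is proved.

\section{The optimal constant}\label{sec:constant}

\subsection{The bound for lattices}
\begin{Thm}\label{thm:bound}
Every lattice $X$ satisfies
\[ \beta(X)\ <\ \sum_x\log\frac{\deg x}{2}\ \le\ 2h(X), \]
where $x$ runs over representatives of the orbits of vertices and faces.
\end{Thm}
\begin{proof}
By Euler's formula on the torus, the average of $\deg x$ is four. So some degree is
at least three, and the first inequality follows from Lemma~\ref{lem:beta}.

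For the second, let $X_R$ be the union of the boundaries of all faces of $X$ whose
closures meet the disk of radius $R$ about the origin. This is a finite connected
graph without loops. Since $X$ has no bridges, an edge on the boundary of a face
occurs only once in the boundary walk, and so lies on a cycle in that boundary.
Hence $X_R$ is reduced.

Let $N_R$ be the area of the disk divided by the area of a fundamental domain. Each
orbit of vertices or faces of $X$ has $N_R-O(R)$ members which appear in $X_R$ with
unchanged degree. The remaining factors of $W(X_R)$ are at least $1$. By
Theorem~\ref{thm:finite},
\[ 2\log\tau(X_R)\ge\bigl(N_R-O(R)\bigr)\sum_x\log\frac{\deg x}{2}. \]
Divide by $N_R$, let $R\to\infty$, and apply~\eqref{eq:limit}.
\end{proof}

\subsection{Sharpness}
Replacing every edge of a lattice by $n$ parallel edges preserves the inequality
$\beta\le h$~\cite{ck}. The outcome is quite different if only a matching is
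replaced.

\begin{Thm}\label{thm:sharp}
Let $X$ be any lattice, and let $M$ be a nonempty $\Lambda$-invariant set of edges,
no two of which share a vertex. Let $X^{(n)}$ be obtained by replacing each edge of
$M$ with $n$ parallel edges. Then
\[ \lim_{n\to\infty}\frac{\beta(X^{(n)})}{h(X^{(n)})}=2 . \]
Consequently, $4\pi$ is the least constant $C$ for which the bipyramid volume of
every lattice is at most $C$ times its entropy.
\end{Thm}
\begin{proof}
Let $r$ be the number of orbits in $M$. Their endpoints form $2r$ distinct orbits of
vertices, and each of these has degree $n+O(1)$ in $X^{(n)}$. The new faces are
bigons, and no other degree changes. By Lemma~\ref{lem:beta},
\[ \beta(X^{(n)})=2r\log n+O(1). \]

Now apply~\eqref{eq:forman} to $X^{(n)}$. A subgraph containing two copies of the
same edge has a contractible cycle, and contributes zero. Each term for $X$ thus
gives rise to at most $n^r$ equal terms for $X^{(n)}$, and there are no other
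nonzero terms. Hence $P_{X^{(n)}}\le n^rP_X$, and
\[ h(X^{(n)})\le r\log n+h(X). \]
The lower limit of the ratio is therefore at least $2$, while the ratio is less
than $2$ by Theorem~\ref{thm:bound}.

Finally, a set $M$ exists for every $X$: replace $\Lambda$ by a sufficiently sparse
subgroup of finite index, and take the orbit of one edge.
\end{proof}

\subsection{Hyperbolic volume}
If $H$ is the Tait graph of a reduced alternating diagram of a link $K$, then
$\tau(H)=\det(K)$, and the regions of the diagram correspond to the vertices and
faces of $H$, with the same degrees.

\begin{Cor}\label{cor:volume}
Every hyperbolic alternating link $K$ in $S^3$ satisfies
\[ \vol(K)<4\pi\log\frac{\det(K)}{2}. \]
\end{Cor}
\begin{proof}
By~\cite[Theorem 4.1]{adams}, $\vol(K)\le2\pi\sum_x\beta(\deg x)$, the sum being
over the regions of a reduced alternating diagram. Since the volume is positive,
some region has degree at least three. By Lemma~\ref{lem:beta} the right side is
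less than $4\pi\log W(H)$, and Theorem~\ref{thm:finite} applies.
\end{proof}

\begin{Remark*}
The corollary gives $\det(K)>2\cdot1.0828^{\vol(K)}$, to be compared with
Stoimenow's bound $\det(K)\ge2\cdot1.0355^{\vol(K)}$~\cite{stoimenow}. The Vol-Det
Conjecture~\cite{ckp} asks for $\vol(K)<2\pi\log\det(K)$, which is not proved here.
\end{Remark*}

\section{Counterexamples without bigons}\label{sec:cones}
The lattices of Theorem~\ref{thm:sharp} contain many bigons. There is a second
obstruction to $\beta\le h$, which needs none. When vertices of degree other than
four are placed far apart in a square grid, the bipyramid volume does not depend
on their separation, but the entropy does.

\subsection{Subdivision}
Let $Q$ be a lattice all of whose faces have degree four, and let $Q_N$ be obtained
by dividing each face into an $N\times N$ grid. Put
\[
 \kappa=\frac16\sum_v\Bigl(\frac4{\deg v}-\frac{\deg v}4\Bigr)
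       =\sum_v\frac{(\deg v-4)^2}{24\deg v},
\]
where $v$ runs over the vertices of $Q/\Lambda$. The two sums agree because
$\sum_v(\deg v-4)=0$.

Regard $Q/\Lambda$ as a torus glued from unit squares, with cone angle
$\frac\pi2\deg v$ at $v$. A pair $(z,w)$ determines a flat unitary line bundle on
it. For such surfaces and bundles, Izyurov and
Khristoforov~\cite[Theorem 1.1]{ik} found the asymptotics of the determinant of the
discrete Laplacian. In the present case, with unit edge weights, their theorem
states that for each fixed $(z,w)\ne(1,1)$,
\begin{equation}\label{eq:ik}
 \log P_{Q_N}(z,w)=\frac{4G}{\pi}\,|V(Q_N/\Lambda)|-\kappa\log N+O(1).
\end{equation}

\begin{Thm}\label{thm:subdivide}
As $N\to\infty$,
\[ \beta(Q_N)-h(Q_N)\ge\kappa\log N-O(1). \]
If $Q$ has a vertex of degree other than four, then $\beta(Q_N)>h(Q_N)$ for all
large $N$.
\end{Thm}
\begin{proof}
In a nonzero term of~\eqref{eq:forman}, the cycles are disjoint, simple and
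noncontractible. Up to sign they therefore have a common primitive class $(j,k)$.
If there are $\ell$ of them, the term is at most $4^\ell$ everywhere. Since $j$ or
$k$ is odd, it equals $4^\ell$ at one of the points $(-1,1)$ and $(1,-1)$. Hence
\[ P_{Q_N}(z,w)\le P_{Q_N}(-1,1)+P_{Q_N}(1,-1) \]
for all $(z,w)$. Since $4G/\pi=2\beta(4)$, equation~\eqref{eq:ik} gives
\[ h(Q_N)\le2\beta(4)\,|V(Q_N/\Lambda)|-\kappa\log N+O(1). \]

On the other hand, $Q_N/\Lambda$ has as many faces as vertices, and all of them have
degree four except for the vertices of $Q/\Lambda$. So
$\beta(Q_N)-2\beta(4)|V(Q_N/\Lambda)|$ is independent of $N$.
\end{proof}

\begin{Cor}\label{cor:medial}
Let $X$ be a lattice with a vertex or face of degree other than four, and let $Y_n$
be its $n$th iterated medial graph. Then $\beta(Y_n)>h(Y_n)$ for all large $n$.
\end{Cor}
\begin{proof}
For $n\ge1$ the faces of $Y_n^*$ have degree four, and $Y_{n+2}^*$ is the
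$2\times2$ subdivision of $Y_n^*$. Every vertex or face degree of $X$ occurs as a
vertex degree of both $Y_1^*$ and $Y_2^*$. Apply Theorem~\ref{thm:subdivide} to
these two lattices, and recall that $\beta$ and $h$ are invariant under duality.
\end{proof}

\begin{Remark*}
The proof of Theorem~\ref{thm:subdivide} uses no value of $\beta$ other than
$\beta(4)$. So no inequality $\sum_x\varphi(\deg x)\le h(X)$, with $\varphi$ real
valued, can hold for all lattices without bigons and also be an equality for the
square lattice.
\end{Remark*}

\subsection{An explicit example}
The subdivision need not be fine. Let $Y$ be the $2\times2$ subdivision of the
rhombille tiling, which can be described as follows. Start with the tiling of the
plane by equilateral triangles. In each triangle, label the corners $u_1,u_2,u_3$,
the center $t$, the midpoint of the side opposite $u_i$ as $c_i$, and the midpoint
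of $tu_i$ as $m_i$. Join $m_i$ to $u_i$, to $t$, and to the two points $c_j$ with
$j\ne i$. Then erase the sides of the triangles.

A fundamental domain of $Y$ has one vertex of degree six, two of degree three, nine
of degree four, and twelve faces of degree four. Thus
\begin{equation}\label{eq:betaY}
 \beta(Y)=\beta(6)+2\beta(3)+21\beta(4).
\end{equation}

Let $\theta_1,\theta_2,\theta_3$, with sum zero, be the Fourier phases along the
three sides of a triangle. Below, $\{j,k,l\}=\{1,2,3\}$. Put
\[ A=2\sum_j\cos\theta_j,\qquad B=2\sum_{j<k}\cos(\theta_j-\theta_k), \]
so that the polynomial of the triangular lattice is $6-A$.

\begin{Lemma}\label{lem:poly}
$P_Y=80\bigl[(6-A)(2484-13A)+80(6-B)\bigr]$.
\end{Lemma}
\begin{proof}
Take Schur complements. Eliminating the six vertices $m_i$ contributes a factor
$4^6$, which is absorbed by multiplying the remaining $6\times6$ matrix by $4$.
Each triangle then carries conductance $2$ on $tc_j$, and conductance $1$ on
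$tu_i$, $u_ic_j$ and $c_ic_j$ for $i\ne j$. Eliminating the two vertices $t$
contributes $9^2$. After multiplying the remaining $4\times4$ matrix by $9$, each
triangle carries conductances $1$ on $u_iu_j$, $2$ on $u_ic_i$, $11$ on $u_ic_j$,
and $13$ on $c_ic_j$.

Put $x_j=\cos(\theta_j/2)$ and $y_j=5x_j+x_kx_l$. Compute the phases from the actual
positions of the vertices, which only conjugates the matrix, and use
$\cos\frac{\theta_k-\theta_l}{2}=2x_kx_l-x_j$. This gives
\[
 81\,P_Y=\det\begin{pmatrix}156-2A&-8y^T\\-8y&2C\end{pmatrix},
 \qquad C_{jj}=50,\quad C_{jk}=-13x_l .
\]
Let $p=x_1x_2x_3$ and $r=\sum_{j<k}x_j^2x_k^2$. Since the angles sum to zero,
\[ x_1^2+x_2^2+x_3^2=1+2p,\qquad 8p=A+2,\qquad 16r=12+5A+B . \]
The adjugate of $C$ has diagonal entries $2500-169x_j^2$ and off-diagonal entries
$650x_l+169x_jx_k$. Expanding,
\begin{align*}
 \det C&=116550-21294p,\\
 y^T(\adj C)\,y&=58275+283590p-10413p^2+32400r .
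\end{align*}
Therefore
\begin{align*}
 P_Y&=\tfrac{128}{81}\bigl[(10-p)\det C-2y^T(\adj C)\,y\bigr]\\
    &=1280\,(1295-1107p+52p^2-80r)\\
    &=80\,(15384-2562A+13A^2-80B),
\end{align*}
which is the stated formula.
\end{proof}

\begin{Thm}\label{thm:example}
The lattice $Y$ satisfies $\beta(Y)>h(Y)$.
\end{Thm}
\begin{proof}
Let $I$ be the mean of $(6-B)/(6-A)$ over the torus. The mean of $A$ is zero, and
the mean of $\log(6-A)$ is $\beta(6)+2\beta(3)$ by Example~\ref{ex:regular}. By
Lemma~\ref{lem:poly} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
 h(Y)\le\beta(6)+2\beta(3)+\log\bigl(80\,(2484+80I)\bigr).
\end{equation}

To estimate $I$, substitute $\theta_1=\phi+\psi$ and $\theta_2=\phi-\psi$, as is
done for the square grid in~\cite[\S3.2]{clair}. Then
$6-A=4(1+\sin^2\phi-\cos\phi\cos\psi)$. By symmetry, $6-B$ may be replaced by
$3\bigl(2-2\cos(\theta_1-\theta_2)\bigr)=12\sin^2\psi$. For $\lambda>|\mu|$, the
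mean of $\sin^2\psi/(\lambda-\mu\cos\psi)$ is
$1/(\lambda+\sqrt{\lambda^2-\mu^2})$. Writing $s=\sin\phi$, we obtain
\[ I=\frac6\pi\int_0^{\pi/2}\frac{d\phi}{1+s^2+s\sqrt{3+s^2}} . \]
The denominator is at least $1+\sqrt3\,s+s^2\ge\frac{2+\sqrt3}{4}(1+s)^2$, and
$\int_0^{\pi/2}(1+\sin\phi)^{-2}\,d\phi=\frac23$. Hence
\[ I\le\frac{16}{\pi(2+\sqrt3)}<1.4 . \]
The last term of~\eqref{eq:jensen} is then less than $\log207680<12.244$, whereas
$21\beta(4)>12.245$. Comparison with~\eqref{eq:betaY} proves the theorem.
\end{proof}

For lattices without bigons, the supremum of $\beta/h$ is thus greater than $1$ and
at most $2$. We have not determined it.

\end{document}
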